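\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\PPP}{\mathcal P}
\newcommand{\CCC}{\mathcal C}
\newcommand{\CCCC}{\mathfrak C}
\newcommand{\Con}{\mathbf C}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\OG}{\mathrm O}
\newcommand{\PGam}{\mathrm{P\Gamma L}}
\newcommand{\intf}[1]{\langle #1\rangle}

\begin{document}

\title[Ap\'ery--Fermi $K3$ surface]
{The automorphism group of an Ap\'ery--Fermi $K3$ surface, without a computer}
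\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada showed by machine computation that the automorphism group of an Ap\'ery--Fermi $K3$ surface is generated by a dihedral group of order $16$ and eight further elements. We prove this theorem by hand. In suitable coordinates on the Leech lattice, the dihedral group consists of the maps $z\mapsto \kappa z^{\pm1}$ of the projective line over $\FF_9$, and the $80$ walls of Shimada's chamber are read off from the Golay code.
\par
We also obtain by hand his table of the orbits of $\mathrm{ADE}$-configurations of at most four smooth rational curves.
\end{abstract}
\keywords{K3 surface, automorphism group, Leech lattice}
\maketitle

\section{Introduction}

\subsection{Main results}
Let $s\in\CC$ be very general. The $K3$ surface $X$ birational to the affine surface
\[
\xi_1+\frac1{\xi_1}+\xi_2+\frac1{\xi_2}+\xi_3+\frac1{\xi_3}=s
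\]
is called an \emph{Ap\'ery--Fermi $K3$ surface}. By~\cite{Peters,PS}, its N\'eron--Severi lattice is isomorphic to
\[
M_6:=U\oplus E_8(-1)\oplus E_8(-1)\oplus\intf{-12}.
\]
We use no other property of $X$. Let $N_X$ be its nef-and-big cone. Our purpose is to give a short proof of the following theorem of Shimada~\cite{Shimada}.

\begin{theorem}\label{thm:aut}
The cone $N_X$ has a tessellation whose tiles are permuted transitively by $\Aut(X)$. A tile $D_0$ has $80$ walls. Its stabilizer $\Aut(X,D_0)$ is dihedral of order $16$ and has ten orbits on the walls, two of which lie in the boundary of $N_X$. The group $\Aut(X)$ is generated by $\Aut(X,D_0)$ and eight further automorphisms, one for each of the remaining orbits.
\end{theorem}

Our description of $D_0$ also yields the second theorem of~\cite{Shimada}. For an $\mathrm{ADE}$-type $\tau$ of rank $\mu$, let $\CCCC(\tau)$ be the collection of sets of smooth rational curves on $X$ with dual graph $\tau$.

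\begin{theorem}\label{thm:rats}
If $\mu\le4$, then $|\CCCC(\tau)/\Aut(X)|$ is as in Table~\ref{table:orbits}. In particular, the smooth rational curves on $X$ form one orbit, and the pairs of disjoint ones form two.
\end{theorem}

\begin{table}[h]
\[
\begin{array}{c|cccccc}
\tau & A_1&2A_1&A_2&3A_1&A_1+A_2&A_3\\
\text{orbits}&1&2&1&2&1&3\\ \hline
\tau & 4A_1&2A_1+A_2&A_1+A_3&2A_2&A_4&D_4\\
\text{orbits}&2&2&9&2&1&2
\end{array}
\]
\caption{Numbers of orbits on $\CCCC(\tau)$}\label{table:orbits}
\end{table}

Like~\cite{Shimada}, we use Borcherds' method, with an embedding of $M_6$ into the even unimodular lattice of signature $(1,25)$ whose complement is $D_5+A_2$. In~\cite{Shimada} the embedding is built from a basis of $M_6$. A computer then certifies an ample class and a Weyl vector, finds the walls and the symmetries of $D_0$, and finds isometries onto the adjacent tiles. For Theorem~\ref{thm:rats} it lists the faces of $D_0$ up to codimension $5$, where there are $793280$ of them.

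We start instead from five vectors of the Leech lattice that form a diagram $D_5$, chosen so that the stabilizer of the diagram acts by permuting coordinates. A normal form for such diagrams shows at once that all tiles are congruent. The walls are found by inspecting the three shapes of minimal vectors. Theorem~\ref{thm:rats} becomes a problem about moving a few vertices around a graph with at most $30$ vertices.

We do not revisit the other topics of~\cite{Shimada}, namely the realization of the generators by Jacobian fibrations and the defining relations.

\subsection{Previous studies}
The surface goes back to Beukers and Peters~\cite{BP}, Peters~\cite{Peters}, and Peters and Stienstra~\cite{PS}. Mukai and Ohashi~\cite{MO} found the automorphism group of one of its Enriques quotients, and Bertin and Lecacheux~\cite{BL} classified its Jacobian fibrations. We know of no earlier proof of the two theorems other than that of~\cite{Shimada}.

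The method is due to Borcherds~\cite{Bor1,Bor2} and rests on a theorem of Conway~\cite{Conway}. Kondo~\cite{Kondo} and Dolgachev and Kondo~\cite{DK} applied it to other $K3$ surfaces, listing walls by means of the Golay code as we do. The diagram $D_5$, its stabilizer $\Aut(\mathfrak S_6)$ and its extensions occur in Borcherds' work on the lattice $\mathrm I_{20,1}$~\cite{Bor1,Bor2}; for the longer diagrams $D_n$, see Conway and Sloane~\cite[Chapter~28]{CS}. We claim no novelty for those facts, but we prove them, because we need them in explicit coordinates. The moves by opposition involutions in Section~\ref{sec:ADE} come from Howlett~\cite{Howlett} and Deodhar~\cite{Deodhar}, and were developed in~\cite{Bor2,BH}. Our contribution is to make all of this explicit enough to replace the computations of~\cite{Shimada}.

\subsection{Plan of this paper}
Section~\ref{sec:prelim} states the classical facts that we use. In Section~\ref{sec:D5}, we study the diagram $D_5$. Theorem~\ref{thm:aut} is proved in Section~\ref{sec:NS}, and Theorem~\ref{thm:rats} in Section~\ref{sec:ADE}.

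\section{Chambers and the Leech lattice}\label{sec:prelim}
In this section, we fix notation and recall standard results. Groups act from the left.

\subsection{Chambers and their faces}
Let $M$ be an even hyperbolic lattice with positive cone $\PPP_M$, and let $\OG^+(M)$ be the group of isometries preserving $\PPP_M$. A \emph{root} is a vector of square $-2$, and its \emph{mirror} is its orthogonal hyperplane in $\PPP_M$. The reflections in the mirrors generate the Weyl group $W(M)$. Fix a closed Weyl chamber $N\subset\PPP_M$, with stabilizer $\OG(M,N)$, and take its simple roots to be non-negative on $N$.

A \emph{diagram} is a set of simple roots, in which $r$ and $r'$ are joined by $\intf{r,r'}$ edges. It is \emph{spherical} if it is of $\mathrm{ADE}$-type. A spherical diagram $K$ spans a lattice $\ZZ K$ with root system $\Phi(K)$ and Weyl group $W(K)$. The following facts are standard (see~\cite{VS}).
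\begin{enumerate}[(W1)]
\item Each $W(M)$-orbit in $\PPP_M$ meets $N$ exactly once, and $\OG^+(M)=W(M)\rtimes\OG(M,N)$. The group $W(M)$ acts trivially on $M^\vee/M$.
\item The map $K\mapsto N_K:=N\cap K^\perp$ is a bijection from the spherical diagrams to the faces of $N$, and $N_K$ has codimension $|K|$. If $x$ is an interior point of the face $N_K$, then the roots orthogonal to $x$ form $\Phi(K)$, and the stabilizer of $x$ in $W(M)$ is $W(K)$.
\end{enumerate}

\subsection{The Golay code}\label{subsec:Golay}
References for this subsection and the next are~\cite[Chapters~10 and~11]{CS} and~\cite[Chapter~6]{DM}. The Golay code is a self-dual binary code on a set $\Omega$ of $24$ points. Its words have sizes $0$, $8$ (\emph{octads}), $12$ (\emph{dodecads}), $16$ and $24$, and its automorphism group is $M_{24}$. Fix a dodecad $\Delta$ and two points $a,b\in\Delta$, and put
\[
\Delta':=\Omega\setminus\Delta,\qquad \Pi:=\Delta\setminus\{a,b\}.
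\]
Let $G\subset M_{24}$ be the subgroup preserving $\Delta$ and $\{a,b\}$.
\begin{enumerate}[(G1)]
\item The group $M_{24}$ is transitive on the triples $(\Delta,a,b)$. The stabilizer of $\Delta$ is the simple group $M_{12}$, which acts on $\Delta'$ faithfully and by even permutations.
\item We can identify $\Pi$ with $\PP^1(\FF_9)$ so that $G=\PGam_2(9)$. The subgroup fixing $a$ and $b$ is $M_{10}$. It consists of the M\"obius transformations of $z$ with square determinant and the M\"obius transformations of $z^3$ with non-square determinant.
\item For a set $c$ of four points of $\Pi$, some octad meets $\Delta$ in $c\cup\{a,b\}$ if and only if $c$ is a \emph{circle}, that is, an image of $\PP^1(\FF_3)$ under $G$.
\end{enumerate}
The $30$ circles are the $12$ affine $\FF_3$-lines of $\FF_9$ with $\infty$ added, and the $18$ sets given by $(z-z_0)^4=1$ or by $(z-z_0)^4=-1$. Each point lies on $12$ circles, each pair on $4$, and each triple on one.

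There are no words of size $4$, so a dodecad contains no words except itself and $\emptyset$. Hence restriction to $\Delta$ is a two-to-one map from the code onto the even subsets of $\Delta$. In particular, each pair in $\Delta$ is cut out by exactly two words $Q$ and $Q+\Delta'$. Their sizes add up to $16$, so both are octads.

\subsection{Leech roots}
Let $\nu_Y\in\ZZ^\Omega$ be the characteristic vector of $Y\subset\Omega$, and let $\lambda\cdot\lambda'$ be the usual scalar product. We use the standard model $\Lambda\subset\ZZ^\Omega$ of the Leech lattice.
\begin{enumerate}[(L1)]
\item All coordinates of a vector of $\Lambda$ have the same parity. We have $2\nu_Y\in\Lambda$ if and only if $Y$ is a word.
\item The minimal vectors satisfy $\lambda\cdot\lambda=32$. They are the vectors $\pm4\nu_i\pm4\nu_j$, the vectors $2\nu_O$ for octads $O$ with an even number of signs changed, and the vectors $\nu_\Omega-4\nu_i$ with the signs changed on a word.
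\item The group $\OG(\Lambda)$ contains $M_{24}$ and the sign changes on words, and is transitive on the vectors with $\lambda\cdot\lambda=64$. An isometry that maps some $8\nu_i$ to some $8\nu_j$ is an element of $M_{24}$ followed by such a sign change.
\end{enumerate}

Let $L$ be the even unimodular lattice of signature $(1,25)$. By Conway's theorem~\cite{Conway}, the simple roots of a Weyl chamber $\Con$ of $L$, called \emph{Leech roots}, can be indexed by $\Lambda$ so that
\[
\intf{r_\lambda,r_{\lambda'}}=\tfrac1{16}(\lambda-\lambda')\cdot(\lambda-\lambda')-2,
\]
and $\Aut(\Con):=\OG(L,\Con)$ is the group of affine isometries of $\Lambda$. In diagrams and inside $\intf{\ ,\ }$, we write $\lambda$ for $r_\lambda$. For minimal vectors we have
\begin{equation}\label{eq:min}
\intf{\lambda,\lambda'}=2-\tfrac18\,\lambda\cdot\lambda'.
\end{equation}

\section{The diagram \texorpdfstring{$D_5$}{D5}}\label{sec:D5}
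In Section~\ref{subsec:normal}, we bring every diagram of type $D_5$ into a normal form. In Section~\ref{subsec:ext}, we list its spherical extensions by one vertex.

\subsection{A normal form}\label{subsec:normal}
The vectors
\[
x_1=\nu_\Omega-4\nu_a,\quad x_2=\nu_\Omega-4\nu_b,\quad x_3=2\nu_\Delta,\quad x_4=0,\quad x_5=2\nu_\Delta-4\nu_a-4\nu_b
\]
form a diagram $J_5$ of type $D_5$, with edges $x_1x_3$, $x_2x_3$, $x_3x_4$ and $x_4x_5$.

\begin{lemma}\label{lem:D5}
The group $\Aut(\Con)$ is transitive on the diagrams of type $D_5$, and the stabilizer of $J_5$ is $G$.
\end{lemma}
\begin{proof}
Let $y_1,\dots,y_5$ be such a diagram, numbered in the same way. After a translation we have $y_4=0$, and then the $y_i$ have the same scalar products as the $x_i$. Thus $\alpha:=y_3-y_5$ and $\beta:=y_2-y_1$ are orthogonal minimal vectors, and
\[
y_1\cdot\alpha=-8,\quad y_1\cdot\beta=-16,\quad y_3\cdot\alpha=16,\quad y_3\cdot\beta=0,\quad y_3\cdot y_1=16,\quad y_3\cdot y_3=48.
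\]
By (L3) we may assume that $\alpha+\beta=8\nu_a$. The minimal vector $y_1$ then has $a$-coordinate $-3$, so a sign change on a word not containing $a$ gives $y_1=x_1$. The minimal vector $\alpha$ has $a$-coordinate $4$, and $y_1\cdot\alpha=-8$ forces $\alpha=4\nu_a+4\nu_j$ and $\beta=4\nu_a-4\nu_j$ for some $j$.

It follows that $y_3$ has coordinate $2$ at $a$ and at $j$. Its coordinates $t_i$ are therefore even, with $\sum t_i=24$ and $\sum t_i^2=48$. So $\sum t_i(t_i-2)=0$, and every $t_i$ is $0$ or $2$. Hence $y_3=2\nu_Y$ for a dodecad $Y$ containing $a$ and $j$. An element of $M_{24}$ that takes $(Y,a,j)$ to $(\Delta,a,b)$ takes each $y_i$ to $x_i$.

An element that preserves $J_5$ fixes $x_3,x_4,x_5$ and permutes $x_1,x_2$. So it is linear, it maps $8\nu_a=x_3-x_5+x_2-x_1$ to $8\nu_a$ or $8\nu_b$, and it fixes $2\nu_\Omega=x_1+x_2+x_3-x_5$. By (L3) it lies in $M_{24}$, and hence in $G$. Conversely, $G$ preserves $J_5$.
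\end{proof}

\subsection{Extensions by one vertex}\label{subsec:ext}
If an octad $O$ meets $\Delta$ in six points, then $O+\Delta$ is an octad. So by (G3), the octads meeting $\Delta$ in six points of $\Pi$ are the sets
\[
O(c)=(\Pi\setminus c)\cup P(c),
\]
where $c$ is a circle and $P(c)$ is a pair in $\Delta'$ determined by $c$. The map $c\mapsto P(c)$ is injective, because $\Pi$ contains no non-empty word.

\begin{lemma}\label{lem:ext}
The Leech roots $\lambda\notin J_5$ for which $J_5\cup\{\lambda\}$ is spherical are the following $30+12+40$ vectors. The last column gives the type of $J_5\cup\{\lambda\}$.
\[
\begin{array}{lll}
u_c=2\nu_{O(c)}, & c\text{ a circle}, & D_5+A_1,\\
v_i=\nu_\Omega-4\nu_i, & i\in\Delta', & D_6,\\
y_Q=\nu_\Omega-2\nu_Q+4\nu_p, & Q\text{ an octad},\ Q\cap\Delta=\{p,q\},\ p\in\Pi,\ q\in\{a,b\}, & E_6.
\end{array}
\]
\end{lemma}
\begin{proof}
Put $m_i:=\intf{\lambda,x_i}\ge0$. The diagram is spherical if and only if $m_3=m_4=0$ and $m_1+m_2+m_5\le1$. The first condition says that $\lambda$ is minimal and that its coordinates on $\Delta$ have sum $12$. If its coordinates on $\Delta'$ have sum $n$, then
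\[
m_1=\frac{4+4\lambda_a-n}8,\qquad m_2=\frac{4+4\lambda_b-n}8,\qquad m_5=\frac{\lambda_a+\lambda_b}2 .
\]
By (L2), the coordinates on $\Delta$ have one of three shapes.

For the shape $(2^6,0^6)$, we have $n=\pm4$. The inequality holds exactly when $n=4$ and $\lambda_a=\lambda_b=0$. This gives $u_c$, with all $m_i=0$.

For the shape $(1^{12})$, the word of changed signs is $\emptyset$ or $\Delta'$, so $n=\pm8$. The inequality holds exactly when $n=8$. This gives $v_i$, with $m_5=1$.

For the shape $(3,-1,1^{10})$, let $\lambda_p=3$ and $\lambda_q=-1$. The word $Q$ of changed signs meets $\Delta$ in $\{p,q\}$, so it is an octad and $n=0$. The inequality reads $\lambda_a+\lambda_b\le0$. This gives $y_Q$, with $m_1+m_2=1$.
\end{proof}

\begin{lemma}\label{lem:joins}
The product of $u_c$ with another root in Lemma~\ref{lem:ext} is $0$ or $1$.
\begin{enumerate}[{\rm (1)}]
\item It is joined to $u_{c'}$ if and only if $c\cap c'=\emptyset$. In that case $P(c)\cap P(c')=\emptyset$.
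\item It is joined to $v_i$ if and only if $i\in P(c)$.
\item Let $Q\cap\Delta=\{p,q\}$ as above. If $p\in c$, then $u_c$ is joined to exactly one of $y_Q$ and $y_{Q+\Delta'}$. If $p\notin c$, it is joined to neither, and $|Q\cap P(c)|=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use~\eqref{eq:min}, from which (2) is immediate. Distinct octads meet in $0$, $2$ or $4$ points. Now (1) follows from $P(c)\ne P(c')$ and
\[
\intf{u_c,u_{c'}}=2-\tfrac12|O(c)\cap O(c')|,\qquad |O(c)\cap O(c')|=2+|c\cap c'|+|P(c)\cap P(c')|.
\]
For (3), the set $O(c)\cap Q$ is an even subset of $\{p\}\cup P(c)$. If $p\in c$, then $\intf{u_c,y_Q}=\frac12|P(c)\cap Q|$, and $P(c)$ lies in exactly one of $Q$ and $Q+\Delta'$. If $p\notin c$, then $|O(c)\cap Q|=2$ and $\intf{u_c,y_Q}=\frac12|O(c)\cap Q|-1=0$.
\end{proof}

Let $T$ be the graph formed by the $30$ roots $u_c$.

\begin{corollary}\label{cor:trans}
The graph $T$ is trivalent. Sending an edge $\{u_c,u_{c'}\}$ to $\Pi\setminus(c\cup c')$ is a bijection from the edges of $T$ to the pairs in $\Pi$. The group $\Aut(\Con)$ is transitive on the diagrams of type $D_5+A_2$.
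\end{corollary}
\begin{proof}
A circle meets $6\cdot3=18$ others in two points and $4\cdot(11-9)=8$ in one point, so it is disjoint from $3$. Thus $T$ has $45$ edges. The map is $G$-equivariant and $G$ is transitive on the $45$ pairs, so the map is bijective and $G$ is transitive on the edges. Now apply Lemma~\ref{lem:D5}.
\end{proof}

\section{N\'eron--Severi lattice and automorphism group}\label{sec:NS}
In Section~\ref{subsec:embed}, we realize $M_6$ inside $L$ and define the tessellation. We determine the symmetries of a tile in Section~\ref{subsec:stab} and its walls in Section~\ref{subsec:walls}. Theorem~\ref{thm:aut} then follows in Section~\ref{subsec:proofaut}.

\subsection{The tessellation}\label{subsec:embed}
Let $c_1$ and $c_2$ be the circles $z^4=1$ and $z^4=-1$. They are the sets of squares and of non-squares in $\FF_9^\times$, and they form the edge of $T$ belonging to the pair $\{0,\infty\}$. We put
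\[
J:=J_5\cup\{u_{c_1},u_{c_2}\},\qquad R:=\ZZ J,\qquad S:=R^\perp\subset L,\qquad D_0:=\Con_J .
\]
We have $R^\vee/R=\ZZ/4\times\ZZ/3$. Its element of order $2$ has odd square, so $R$ has no proper even overlattice and is primitive in $L$. Hence $S$ has signature $(1,18)$, and $S^\vee/S\cong R^\vee/R$ has a generator of square $5/4+2/3\equiv-1/12 \bmod 2$. An even indefinite lattice of rank at least $3$ with cyclic discriminant group is determined by its signature and discriminant form~\cite[Corollary~1.13.3]{Nikulin}. Therefore $S\cong M_6$.

The mirrors of $L$ that do not contain $\PPP_S$ cut $\PPP_S$ into closed cones, which we call \emph{tiles}. They are the sets $\PPP_S\cap w\Con$, for $w\in W(L)$, that have interior points in $\PPP_S$. One of them is $D_0$, and each Weyl chamber of $S$ is a union of tiles. We identify the N\'eron--Severi lattice of $X$ with $S$ so that $N_X$ is the Weyl chamber containing $D_0$.

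An isometry $g$ of $S$ or of $R$ acts on $\ZZ/4\times\ZZ/3$ by a pair of signs $\eta(g)=(\eta_1(g),\eta_2(g))$. An isometry of $S$ and one of $R$ glue to an isometry of $L$ if and only if their signs agree~\cite{Nikulin}. The symmetries of the diagrams $D_5$ and $A_2$ have signs $(-1,1)$ and $(1,-1)$. So every element of $\OG^+(S)$ extends to $L$, and permutes the tiles.

The transcendental lattice of $X$ has odd rank, so its only Hodge isometries are $\pm1$, and these act differently on its discriminant group. The Torelli theorem (see~\cite[Chapters~3 and~15]{Huybrechts}) therefore gives
\begin{equation}\label{eq:Torelli}
\Aut(X)=\{\,g\in\OG(S,N_X)\mid \eta_1(g)=\eta_2(g)\,\}.
\end{equation}

\subsection{The group \texorpdfstring{$\Aut(X,D_0)$}{Aut(X,D0)}}\label{subsec:stab}

\begin{proposition}\label{prop:stab}
{\rm (1)} The group $\Aut(X,D_0)$ is the dihedral group
\[
H:=\{\,z\mapsto\kappa z^{\pm1}\mid \kappa\in\FF_9^\times\,\}\subset G
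\]
of order $16$.
\par
{\rm (2)} The group $\Aut(X)$ is transitive on the tiles in $N_X$.
\end{proposition}
\begin{proof}
(1) By Lemma~\ref{lem:D5} and Corollary~\ref{cor:trans}, the stabilizer of $J$ in $\Aut(\Con)$ is the stabilizer of $\{0,\infty\}$ in $G$, namely
\[
\widetilde H:=\{\,z\mapsto\kappa z^m\mid\kappa\in\FF_9^\times,\ m=\pm1,\pm3\,\}.
\]
Let $g\in\OG^+(S)$ preserve $D_0$. An extension of $g$ to $L$ maps $\Con$ to a chamber containing $D_0$, which is $w\Con$ for some $w\in W(J)$ by (W1) and (W2). As $w$ is trivial on $S$, we see that $g$ comes from $\widetilde H$. An element of $\widetilde H$ that is trivial on $S$ has signs $(1,1)$, so it fixes $J$ pointwise and is trivial. Thus $\widetilde H$ is the stabilizer of $D_0$ in $\OG^+(S)$.

On $\widetilde H$, the sign $\eta_1$ records whether $a$ and $b$ are exchanged, and $\eta_2$ whether $c_1$ and $c_2$ are. Let $\chi$ be the quadratic character of $\FF_9^\times$, and note that $\chi(-1)=1$. By (G2), the map $z\mapsto\kappa z^m$ has signs $(\chi(\kappa),\chi(\kappa))$ if $m=\pm1$, and $(-\chi(\kappa),\chi(\kappa))$ if $m=\pm3$. With~\eqref{eq:Torelli}, this proves (1). It also shows that $\eta$ takes all four values on $\widetilde H$.

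(2) Let $D=\PPP_S\cap w\Con$ be a tile in $N_X$. A general point of $D$ is orthogonal only to the roots of $R$. By (W2), we have $w^{-1}D=\Con_I$ for a diagram $I$ with $\ZZ I=w^{-1}R$. Corollary~\ref{cor:trans} gives $\gamma\in\Aut(\Con)$ with $\gamma J=I$. Then $w\gamma$ preserves $S$ and maps $D_0$ to $D$, so it preserves $N_X$. After multiplying $\gamma$ on the right by an element of $\widetilde H$, it has signs $(1,1)$ and lies in $\Aut(X)$.
\end{proof}

\subsection{The walls of \texorpdfstring{$D_0$}{D0}}\label{subsec:walls}
By (W2), the walls of $D_0$ correspond to the Leech roots $\lambda\notin J$ for which $K=J\cup\{\lambda\}$ is spherical. A wall is \emph{outer} if it lies in a mirror of $S$, and \emph{inner} otherwise. The tile on its other side lies in $N_X$ exactly when the wall is inner. We put $P:=P(c_1)\cup P(c_2)$, which is a set of four points of $\Delta'$.

\begin{proposition}\label{prop:walls}
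The tile $D_0$ has $80$ walls. Their $H$-orbits are given in Table~\ref{table:walls}. The walls in $o_1$ and $o_2$ are outer, and all others are inner.
\end{proposition}

\begin{table}[h]
\[
\begin{array}{c|llcc}
\text{orbit}&\lambda&\text{type of }K&|\det K|&\text{size}\\ \hline
o_1&u_c,\ \ c\cap\{0,\infty\}=\emptyset,\ c\ne c_1,c_2&D_5+A_2+A_1&24&8\\
o_2&u_c,\ \ |c\cap\{0,\infty\}|=1&D_5+A_2+A_1&24&16\\
o_3&u_c,\ \ c\supset\{0,\infty\}&D_5+A_3&16&4\\
o_4&v_i,\ \ i\notin P&D_6+A_2&12&8\\
o_5,\ o_6&y_Q,\ \ p\ne0,\infty,\ \text{not joined to }A_2&E_6+A_2&9&8,\ 8\\
o_7&y_Q,\ \ p\in\{0,\infty\}&E_6+A_2&9&8\\
o_8&v_i,\ \ i\in P&D_8&4&4\\
o_9,\ o_{10}&y_Q,\ \ p\ne0,\infty,\ \text{joined to }A_2&E_8&1&8,\ 8
\end{array}
\]
\caption{Orbits of $H$ on the walls of $D_0$}\label{table:walls}
\end{table}

\begin{proof}
By Lemma~\ref{lem:joins}, each of the $80$ roots of Lemma~\ref{lem:ext} other than $u_{c_1},u_{c_2}$ is joined to at most one of these two, and gives the spherical diagram shown. The wall is outer if and only if $\Phi(K)$ contains a root orthogonal to $J$. In that case $\ZZ K$ has a sublattice of finite index and determinant $24$, so $24/|\det K|$ is a square. This leaves the first two rows, where $\lambda$ is itself such a root.

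The group $H$ is generated by $\iota\colon z\mapsto1/z$ and $\rho\colon z\mapsto\zeta z$, where $\zeta$ generates $\FF_9^\times$. The map $\iota$ fixes $a$ and $b$, and $\rho$ exchanges them.

\emph{The roots $u_c$.} The element $\rho$ is transitive on the eight circles $(z-z_0)^4=-z_0^4$ with $z_0\ne0$, on the eight affine lines missing $0$, and on the four affine lines through $0$. Since $\iota$ exchanges $0$ and $\infty$, we obtain $o_1$, $o_2$ and $o_3$.

\emph{The roots $v_i$.} By (G1), $\rho$ acts on $\Delta'$ as an even permutation of order $8$. It exchanges $P(c_1)$ and $P(c_2)$. So it is an $8$-cycle on $\Delta'\setminus P$ and a $4$-cycle on $P$. This gives $o_4$ and $o_8$.

\emph{The roots $y_Q$ with $p\in\{0,\infty\}$.} The group $H$ is transitive on the four pairs $(p,q)$. The element $\rho^2$ fixes $p$ and $q$. It exchanges the two points of $P(c_1)$, exactly one of which lies in $Q$. So it exchanges $Q$ and $Q+\Delta'$, and we obtain $o_7$.

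\emph{The roots $y_Q$ with $p\ne0,\infty$.} The point $p$ lies on exactly one of $c_1$ and $c_2$. By Lemma~\ref{lem:joins}~(3), each pair $(p,q)$ gives one wall of type $E_6+A_2$ and one of type $E_8$. So the walls of either type form an $H$-set isomorphic to $\FF_9^\times\times\{a,b\}$. On this set $\rho$ has two orbits, of size $8$. Both are preserved by $\iota$, which fixes $\chi(p)$ and $q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:aut}}\label{subsec:proofaut}
Only the statement on generators remains. For $k=3,\dots,10$, use Proposition~\ref{prop:stab}~(2) to choose $g_k\in\Aut(X)$ such that $g_kD_0$ is adjacent to $D_0$ across a wall in $o_k$. Let $\mathcal G$ be the group generated by $H$ and these eight elements.

Every tile of $N_X$ adjacent to $D_0$ is of the form $hg_kD_0$ with $h\in H$. Hence the $\mathcal G$-orbit of $D_0$ is closed under adjacency in $N_X$. Since $N_X$ is convex and the tessellation is locally finite, this orbit contains every tile of $N_X$. As $\mathcal G$ also contains the stabilizer of $D_0$, it equals $\Aut(X)$. \qed

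\begin{remark}
The embedding in~\cite{Shimada} has complement $D_5+A_2$ as well. By the proof of Proposition~\ref{prop:stab}~(2), the chamber computed there is congruent to our $D_0$. We have numbered the orbits to match.
\end{remark}

\section{Orbits of \texorpdfstring{$\mathrm{ADE}$}{ADE}-configurations}\label{sec:ADE}
We put $\widetilde A:=\OG(S,N_X)$, which contains $\Aut(X)$ with index $2$. In Sections~\ref{subsec:flags} and~\ref{subsec:moves}, we describe the $\widetilde A$-orbits on $\CCCC(\tau)$ by moves on graphs. We count them in Sections~\ref{subsec:T}--\ref{subsec:E8}, and return to $\Aut(X)$ in Section~\ref{subsec:proofrats}. Throughout, $\tau$ has rank $\mu\le4$.

\subsection{Flags}\label{subsec:flags}
For spherical diagrams $I\subset K$ of Leech roots, let $\Psi(I,K)$ be the set of roots in $\Phi(K)$ orthogonal to $I$. By (W2), each $\CCC\in\CCCC(\tau)$ defines a face $F_\CCC:=N_X\cap\CCC^\perp$ of $N_X$ of codimension $\mu$.

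\begin{definition}
A \emph{flag of type $\tau$} is a pair $I\subset K$ of spherical diagrams such that $I$ has type $D_5+A_2$, $|K|=7+\mu$, and $\Psi(I,K)$ has type $\tau$. It \emph{represents} $\CCC\in\CCCC(\tau)$ if some $g\in\OG^+(L)$ satisfies $g(\ZZ I)=R$ and $g\Con_K\subset F_\CCC$. Two flags are \emph{equivalent} if they are connected by a sequence of the following moves.
\begin{enumerate}[(a)]
\item Apply an element of $\Aut(\Con)$.
\item Replace $I$ by $I'\subset K$, where $\ZZ I'=w(\ZZ I)$ for some $w\in W(K)$.
\item Choose a spherical diagram $K^+=K\cup\{\lambda\}$ with $\Psi(I,K^+)=\Psi(I,K)$, and replace $(I,K)$ by $(\sigma I,\sigma K)$. Here $\sigma=-w_0$ is the opposition involution of $K^+$, with $w_0$ the longest element of $W(K^+)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:flags}
Representation is a bijection between the equivalence classes of flags of type $\tau$ and the $\widetilde A$-orbits on $\CCCC(\tau)$.
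\end{proposition}
\begin{proof}
Let $(I,K)$ be a flag and $x$ an interior point of $\Con_K$. Take $g\in\Aut(\Con)$ with $gI=J$. Then $gx\in N_X$, and the flag represents the set of smooth rational curves orthogonal to $gx$. Elements of $\widetilde A$ extend to $L$, so it represents the whole orbit of this set. Suppose that it represents $\CCC$ through $g$ and $\CCC'$ through $g'$. Write $g'g^{-1}|_S=wh$ with $w\in W(S)$ and $h\in\widetilde A$. By (W1) we have $hgx=g'x$, and so $h\CCC=\CCC'$. Thus each flag represents exactly one orbit.

Now fix $\CCC$. The convex set $F_\CCC$ is cut out by mirrors of $L$. So it is tessellated by faces of codimension $7+\mu$ of Weyl chambers of $L$, which we call \emph{cells}. A cell is a face of a tile. By Proposition~\ref{prop:stab}~(2), it has the form $g\Con_K$ for some flag $(I,K)$ with $g(\ZZ I)=R$. In particular, $\CCC$ is represented.

Moves (a) and (b) lead to flags that give the same cell. Conversely, suppose that $(I',K')$ gives the same cell through $g'$. Write $g'^{-1}g=w\gamma$ with $w\in W(L)$ and $\gamma\in\Aut(\Con)$. Then $\gamma K=K'$ and $w\in W(K')$ by (W1) and (W2), so the two flags differ by (a) and (b).

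The walls of the cell are the sets $g\Con_{K^+}$ with $K^+=K\cup\{\lambda\}$ spherical. Such a wall meets the interior of $F_\CCC$ exactly when $\Psi(I,K^+)=\Psi(I,K)$. The element $w_0$ fixes $\Con_{K^+}$ pointwise, and it maps $\sigma K$, $\sigma I$, $\sigma\lambda$ to $-K$, $-I$, $-\lambda$. Hence the cell on the other side of the wall is $gw_0\Con_{\sigma K}$, and it is given by $(\sigma I,\sigma K)$. Any two cells of $F_\CCC$ are connected by a chain of adjacent cells, and the proposition follows.
\end{proof}

\begin{lemma}\label{lem:types}
In a flag of type $\tau$, the diagram $K$ has one of the following types, where $D_2=2A_1$, $D_3=A_3$, and $D_0$ is read as the empty type:
\begin{itemize}
\item $D_n+A_2+\tau'$, with $n\in\{5,7,8,9\}$ and $\tau=D_{n-5}+\tau'$;
\item $E_8+A_2+\tau'$, with $\tau=A_3+\tau'$;
\item $D_5+E_6$, with $\tau=2A_2$.
\end{itemize}
In each case the first summand contains the $D_5$ of $I$, and the second contains the $A_2$.
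\end{lemma}
\begin{proof}
In every component $K'$ of $K$, the roots orthogonal to $I$ must have rank $|K'\setminus I|\le4$. The proper inclusions $\emptyset\ne I\cap K'\subset K'$ to consider, and their orthogonal root systems, are as follows (the system $D_1$ is empty).
\[
\begin{array}{c|ccc|cccc|cc}
I\cap K'&\multicolumn{3}{c|}{A_2}&\multicolumn{4}{c|}{D_5}&\multicolumn{2}{c}{D_5+A_2}\\ \hline
K'&A_n&D_n&E_6&D_n&E_6&E_7&E_8&D_n&E_8\\
\perp&A_{n-3}&D_{n-3}&2A_2&D_{n-5}&\emptyset&A_1&A_3&D_{n-8}&\emptyset
\end{array}
\]
The rank is right only for $A_2\subset E_6$, for $D_5\subset D_n$ with $n\ge7$, and for $D_5\subset E_8$.
\end{proof}

The moves preserve the type of $K$, so we can treat these cases separately.

\subsection{Slides and jumps}\label{subsec:moves}
In the first two cases of Lemma~\ref{lem:types}, let $K_0$ be the first summand. We may assume that $I\supset J_5$. The Leech roots orthogonal to $K_0$ form a subgraph $\Gamma$ of $T$, and we shall see that $T$ has girth $8$. For $Y\subset\Gamma$, we now write $Y^\perp$ for the graph obtained from $\Gamma$ by deleting $Y$ and its neighbors.

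A flag is then a \emph{position} $(e,Y)$, where $Y\subset\Gamma$ is a diagram of type $\tau'$ and $e$ is an edge of $Y^\perp$. The opposition involution of $A_n$ reverses the path, so the following are instances of move (c).
\begin{itemize}
\item A \emph{slide} replaces $e$ by an adjacent edge of $Y^\perp$.
\item Suppose that a component $Z$ of $Y$, a vertex $\lambda$ and the edge $e$ form a path in this order, and that $\lambda$ is not joined to $Y\setminus Z$. A \emph{jump} reverses this path. It advances $Z$ by three steps.
\end{itemize}
We call $Y$ \emph{good} if the edges of $Y^\perp$ lie in a single component. In that case all positions $(e,Y)$ are equivalent by slides.

\begin{lemma}\label{lem:shift}
Let $Y_0\subset\Gamma$ and $k\in\{1,2\}$. Suppose that $Y_0^\perp$ is connected and contains a cycle of length prime to $3$, and that $Y_0\cup Z$ is good for every $Z\subset Y_0^\perp$ of type $A_k$. Then all positions $(e,Y_0\cup Z)$ with $Z$ of type $A_k$ are equivalent.
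\end{lemma}
\begin{proof}
Take a walk in $Y_0^\perp$ without backtracking that begins with $Z$, goes to the cycle, and then runs around it forever. By goodness, we can slide $e$ ahead of $Z$ and jump, as often as we like. Each time $Z$ advances three steps along the walk, so it reaches every vertex or edge of the cycle.
\end{proof}

\subsection{The graph \texorpdfstring{$T$}{T}}\label{subsec:T}
The two octads meeting $\Delta$ in $\{a,b\}$ divide $\Delta'$ into two sets $A=\{1,\dots,6\}$ and $B$ of six points. A \emph{duad} is a pair in $A$, and a \emph{syntheme} is a partition of $A$ into three duads.

\begin{lemma}\label{lem:Tutte}
The graph $T$ is the incidence graph of duads and synthemes. The root $v_i$, for $i\in A$, is joined in $T$ exactly to the duads containing $i$. The group $G$ exchanges $A$ and $B$, and the stabilizer of $A$ is $\mathfrak S(A)$.
\end{lemma}
\begin{proof}
Octads meet evenly, so each $P(c)$ lies in $A$ or in $B$. Thus $c\mapsto P(c)$ identifies $T$ with the $15+15$ pairs in $A$ and in $B$. Since $G$ is transitive on $T$, the stabilizer of $A$ has order $720$ and is transitive on duads. Its non-trivial normal subgroups contain $\mathrm{PSL}_2(9)$ and so have index at most $2$. Hence it acts faithfully on $A$, and equals $\mathfrak S(A)$.

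Joined pairs are disjoint by Lemma~\ref{lem:joins}. If two duads were joined, then by symmetry each duad would have at least six neighbors. So every edge goes from $A$ to $B$. The three duads joined to a pair in $B$ are permuted by a subgroup of order $48$ of $\mathfrak S(A)$, which forces them to form a syntheme. By equivariance, every syntheme arises once.
\end{proof}

Thus $T$ is Tutte's $8$-cage, and $G$ acts on it faithfully. We use the following classical properties (see~\cite[Chapters~3--5]{GR}). The graph $T$ is $3$-edge-connected and has girth $8$. Its automorphism group has order $1440$, so it equals $G$, and it is transitive on the paths of each length up to $5$. The two color classes are the \emph{points} and \emph{lines} of a generalized quadrangle: a point off a line $\ell$ lies on exactly one line meeting $\ell$, and any two edges of $T$ lie on an octagon.

Up to $\mathfrak S(A)$, an octagon passes through the duads $12,45,13,46$. It is orthogonal to the octagon through $15,24,16,34$. Consequently:
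\begin{equation}\label{eq:octagon}
\text{if $Y_0\subset T$ is covered by two edges, then $Y_0^\perp$ contains an octagon.}
\end{equation}

\begin{lemma}\label{lem:good}
Let $Y\subset T$ be spherical with $|Y|\le4$. Then $Y$ is good, unless it has type $4A_1$ and consists of two points and two lines. If $Y$ has at most two components, then $Y^\perp$ is connected.
\end{lemma}
\begin{proof}
Let $Z$ be a component of $Y^\perp$. An \emph{exit} is a path of length two from $Z$ to $Y$. Every edge leaving $Z$ begins an exit. Since $T$ has girth $8$, two different exits, from $z$ to $y$ and from $z'$ to $y'$, satisfy
\begin{equation}\label{eq:girth}
d_Z(z,z')+d_Y(y,y')\ge4,
\end{equation}
where the distances are measured inside $Z$ and $Y$. So exits starting within distance $3$ of each other have different ends, and there are at most four of them.

Suppose that $Z$ has an edge and is spherical or affine. A tree of this kind other than $A_2$ has five exits starting within distance $3$ of each other. To see this, take the first four vertices if $Z$ is a path (all three for $A_3$). Otherwise take the neighbors of a trivalent vertex, together with one vertex at distance two from it if there is one. Hence $Z$ is $A_2$ or a cycle.

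If $Z=A_2$, it has four exits, whose ends are distinct and pairwise not joined by~\eqref{eq:girth}. If $Z$ is a cycle, choose an exit from each vertex. Any four consecutive ends are distinct, so the ends repeat with period $4$. Any two of them are then reached from vertices at distance at most $2$, and are not joined. In both cases $Y$ has type $4A_1$, with two vertices of each color.

For every other $Y$, each component of $Y^\perp$ with an edge therefore spans a vector of positive square. Two such vectors of $L$ cannot be orthogonal, so $Y$ is good. Finally, by~\eqref{eq:girth}, the three exits from an isolated vertex end in different components of $Y$.
\end{proof}

\begin{proposition}\label{prop:D5}
For each $\tau$, all flags with $K$ of type $D_5+A_2+\tau$ are equivalent. So are all flags with $K$ of type $D_5+E_6$.
\end{proposition}
\begin{proof}
A diagram $E_6$ in $T$ is determined by its path of five vertices, so it is unique up to $G$. Its edges are conjugate under its Weyl group. This proves the second statement.

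Consider a position $(e,Y)$ in $T$. If $Y$ is connected, it is good and unique up to $G$, and we are done. Suppose next that $Y$ is disconnected and $\tau\ne4A_1$. Let $Z$ be a smallest component. Then $Y\setminus Z$ has type $A_1$, $2A_1$, $A_2$, $A_1+A_2$ or $A_3$. By~\eqref{eq:octagon} and Lemmas~\ref{lem:shift} and~\ref{lem:good}, we can move $Z$ anywhere in $(Y\setminus Z)^\perp$. This suffices if $Y\setminus Z$ is connected. Otherwise $Y=Y_1\cup\{t,t'\}$ with $Y_1$ of type $A_1$ or $A_2$, and we use $G$ to fix $Y_1$. Any other pair $(r,r')$ is reached by
\[
(t,t')\to(t,x)\to(r,x)\to(r,r'),
\]
where $x\in(Y_1\cup\{t,r\})^\perp$. Such an $x$ exists, because at most $14$ vertices are excluded.

Now let $\tau=4A_1$. Suppose first that $Y$ has two vertices of each color. At least three edges leave the component of $Y^\perp$ containing $e$. At most two vertices of $T$ are joined to two vertices of $Y$, and each of them has only one further edge. So one of the leaving edges ends at a vertex joined to exactly one $t\in Y$. We slide $e$ to the start of that edge and jump, which changes the color of $t$.

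Using $G$, we may thus assume that $Y$ consists of three points $t_1,t_2,t_3$ and a vertex $t$. Every such $Y$ is good, so $t$ can be moved along any path of length three in $\{t_1,t_2,t_3\}^\perp$. Call a line \emph{free} if it contains no $t_i$. Of the six lines meeting a free line $\ell$, at least three are free, and these pass through at least two points of $\ell$. If a free line $m$ meets $\ell$ at $p$, then $t$ can be moved between $m$ and either point of $\ell\setminus\{p\}$. Hence we may assume that $t$ is a point, and it can be moved along any free line. Since $\{t_1,t_2,t_3\}$ is good, $t$ can be moved between any two points that lie on free lines.

If a point other than the $t_i$ lies on no free line, then its three lines pass through $t_1,t_2,t_3$ respectively, and no two of the $t_i$ are collinear. So if no two points of $Y$ are collinear, we can move $t$ to a point collinear with $t_1$ and not with $t_2$. We may therefore assume that $Y$ contains two collinear points, and we fix these using $G$. Each of the other two can then be moved to any unoccupied point.
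\end{proof}

\subsection{The diagrams \texorpdfstring{$D_7$, $D_8$ and $D_9$}{D7, D8 and D9}}
By Lemmas~\ref{lem:ext} and~\ref{lem:Tutte}, a diagram $D_n\supset J_5$ with $n\le9$ is unique up to $G$. It is obtained by adding in turn $v_6$, the duad $56$, the syntheme $12|34|56$, and the duad $12$. Let $\Gamma_n$ be the corresponding graph $\Gamma$.

The graph $\Gamma_7$ is a subdivided tetrahedron. Its \emph{corners} are $15,25,35,45$, and its six \emph{arcs} are the paths
\[
i5,\quad i5|j6|kl,\quad kl,\quad j5|i6|kl,\quad j5\qquad(\{i,j,k,l\}=\{1,2,3,4\}).
\]
Deleting the midpoints $12$ and $34$ gives $\Gamma_8$, which is a $16$-cycle with a leaf at each corner. Deleting two of these leaves gives $\Gamma_9$.

\begin{proposition}\label{prop:Dn}
For $n\in\{7,8,9\}$ and each $\tau'$, all flags with $K$ of type $D_n+A_2+\tau'$ are equivalent.
\end{proposition}
\begin{proof}
We have $|Y|\le9-n$. The three graphs are connected, which settles $Y=\emptyset$. Every vertex of $\Gamma_8$ is good, so Lemma~\ref{lem:shift} settles $n=8$.

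The graph $\Gamma_7$ stays connected if we delete a connected set containing at most one corner, even if we also delete the interior of an arc. So diagrams of types $A_1$ and $A_2$ are good, and Lemma~\ref{lem:shift} settles these types. Likewise $Y=\{t,t'\}$ of type $2A_1$ is good when $t$ is a midpoint. In that case $\{t\}^\perp$ is connected and contains a $16$-cycle, so $t'$ can be moved anywhere in it. The permutations of $\{1,2,3,4\}$ are transitive on midpoints. It therefore suffices to move one vertex of a given $Y=\{t,t'\}$ to a midpoint.

Suppose that neither is a midpoint, and let $p,p'$ be the corners nearest to $t,t'$. If $p=p'$, then $Y$ is good, and a jump takes $t$ to the far corner of its arc. So we may assume that $p\ne p'$. Then $Y^\perp$ has a main component, containing the other two corners, and at most one more, inside the arc $pp'$.

Suppose that $e$ lies inside this arc. Then it consists of the midpoint and a neighbor of, say, $p$. So $t$ is a neighbor of $p$ on another arc, and a jump takes $t$ to the midpoint.

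Suppose that $e$ lies in the main component. If $t\ne p$, a jump takes $t$ through $p$ to the midpoint of an arc containing neither $t$ nor $p'$. If $t=p$, a jump takes $t$ next to a corner other than $p$ and $p'$, and one of the two cases just treated applies.
\end{proof}

\subsection{The diagram \texorpdfstring{$E_8$}{E8}}\label{subsec:E8}

\begin{proposition}\label{prop:E8}
The flags with $K$ of type $E_8+A_2$ form one class. Those with $K$ of type $E_8+A_2+A_1$ form seven classes.
\end{proposition}
\begin{proof}
Let $K_0$ have type $E_8$. Then $L=\ZZ K_0\oplus L'$, where $L'$ is the even unimodular lattice of signature $(1,17)$. No larger connected spherical diagram contains $K_0$. So by (W2), $\Con_{K_0}$ is a Weyl chamber of $L'$ with simple roots $\Gamma$. By Vinberg~\cite{Vinberg} (see also~\cite[Chapter~27]{CS}), these roots generate $L'$ and form a tree: a path of $17$ vertices, with an extra leaf at the third vertex from each end.

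An isometry of $L$ that takes $K_0$ to a diagram $K_0'$ and $\Con_{K_0}$ to $\Con_{K_0'}$ preserves $\Con$. Hence $K_0$ is unique up to $\Aut(\Con)$, and its stabilizer induces the symmetry group of the tree, of order $2$. The two diagrams $D_5$ in $K_0$ are related by move (b), through the longest element of $W(E_6)$. Move (b) does not change $e$ or $Y$. Since $|Y|\le1$, every move (c) is a slide or a jump. So we must count positions in the tree up to slides, jumps and symmetry. For $Y=\emptyset$ there is one.

To a position $(e,\{t\})$, attach the second edge $z_1z_2$ of the shortest path from $t$ to $e$. Slides and jumps do not change this edge, and neither of its ends is a leaf. Conversely, fix an edge $z_1z_2$ that contains no leaf. After slides, a position with this invariant occupies a path $z_0z_1z_2z_3$, with $t$ at one end and $e$ at the other, and such positions exist. A jump exchanges the two ends, and a slide changes the outer vertex of $e$ at will. So these positions are all equivalent. There are $14$ edges containing no leaf, and the symmetry exchanges them in seven pairs.
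\end{proof}

\subsection{Proof of Theorem~\ref{thm:rats}}\label{subsec:proofrats}
Every type in Lemma~\ref{lem:types} occurs. Indeed, $T$ contains $E_6$, the graph $\Gamma_9$ has an edge, and $\Gamma_8\subset\Gamma_7\subset T$ contains $A_2+\tau'$ for every $\tau'$ of rank at most $4$. By Propositions~\ref{prop:flags}, \ref{prop:D5}, \ref{prop:Dn} and~\ref{prop:E8}, each $\CCCC(\tau)$ has one $\widetilde A$-orbit with $K$ of type $D_5+A_2+\tau$. The remaining orbits are listed below by a component of $K$.
\[
\begin{array}{c|l}
D_7&\text{one each for }2A_1,\ 3A_1,\ 4A_1,\ 2A_1+A_2\\
D_8&\text{one each for }A_3,\ A_1+A_3\\
D_9&\text{one for }D_4\\
E_6&\text{one for }2A_2\\
E_8&\text{one for }A_3,\text{ and seven for }A_1+A_3
\end{array}
\]
The totals are those of Table~\ref{table:orbits}.

It remains to show that no orbit splits under the subgroup $\Aut(X)$ of index $2$. In each class we find a flag $(I,K)$, a spherical diagram $K^+\supset K$ with $\Psi(I,K^+)=\Psi(I,K)$, and an element $w\in W(K^+)$ that preserves $\ZZ I$ and acts on it with unequal signs.
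\begin{itemize}
\item For $D_7$, $D_8$ and $D_9$, take $K^+=K$. Let $w\in W(D_n)$ change the signs of one coordinate of $D_5$ and one other coordinate.
\item For $D_5+A_2+\tau$, choose the position inside $\Gamma_8$. Take $K^+=K\cup\{v_6\}$, and do the same in $W(D_6)$.
\item For $E_8$, take $K^+=K$ and $w=-1\in W(E_8)$.
\item For $E_6$, choose the $A_2$ inside $D_4\subset E_6$. Take $K^+=K$ and $w=-1\in W(D_4)$.
\end{itemize}
Let the flag represent $\CCC$ through $g$, and let $x$ be an interior point of $g\Con_{K^+}$. The smooth rational curves orthogonal to $x$ are those of $\CCC$. Write $gwg^{-1}|_S=w'h$ with $w'\in W(S)$ and $h\in\widetilde A$. Since $gwg^{-1}$ fixes $x$, (W1) shows that $h$ fixes $x$ and has unequal signs. So $h$ preserves $\CCC$, and $h\notin\Aut(X)$ by~\eqref{eq:Torelli}. Hence $\CCC$ has the same orbit under $\Aut(X)$ as under $\widetilde A$. \qed

\end{document}
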